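\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\D}{\mathrm{d}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}[2]{\mathbb E\,(\,#1\,|\,#2\,)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sif}{$\sigma$\nobreakdash-field}

\begin{document}

\title{Coalescence, Averaging, Black Noise}
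\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brownian web generates a black noise. This theorem of Tsirelson is
given a short, self-contained proof. The contributions of small time
intervals are not shown to be small one by one. Instead, each is
compared with a term of a telescoping sum. The only estimate needed for
Brownian motion is its Gaussian tail.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A noise supplies independent random data to disjoint time intervals.
Usually some random variables split into sums of contributions of these
intervals; Brownian increments do. The noise is called black if no
square integrable random variable does so, apart from zero.

Black noises were discovered by Tsirelson and Vershik \cite{TV}. A
natural example, the flow of coalescing Brownian motions, is the subject
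of \cite[Sect.~7]{Ts1}, where blackness is proven by means of a lattice
approximation and a correlation inequality. Le Jan and Raimond
\cite{LR1,LR2} found a simpler proof, adopted in the survey
\cite[Sects.~7e, 7f]{Ts2}. Both proofs show that a time interval of
length $\eps$ accounts for only $o(\eps)$ of the variance of an
observable. Getting below $O(\eps)$ is the delicate point of each.

That point can be bypassed. Follow $n$ particles and observe a bounded
function of their final positions. A short time interval accounts for
some variance if the positions at its beginning are \emph{known}; these
variances add up to at most the total variance, whatever the function
is. If the positions are \emph{unknown}, we must average over them.
Distant positions give nearly uncorrelated results, so averaging
multiplies the variance by a small factor, up to a negligible error. A
small factor in front of a bounded sum is all we need.

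\emph{The statement.} The flow and its first chaos are defined in
Sect.~\ref{sec:1}.

\emph{The proof.} It occupies Sect.~\ref{sec:2} and ends with Theorem
\ref{main}. The argument described above is Lemma \ref{key}. No result
of the theory of noises is used.

\emph{Earlier work.} Sect.~\ref{sec:3} tells which ingredients are
borrowed and which are no longer needed.

\section{The Noise of Coalescence}
\label{sec:1}

\subsection{The flow}
\label{sec:1.1}

Let $\T=\R/\Z$. Given independent standard Brownian motions
$B_1,\dots,B_n$ on $\T$, started at $x_1,\dots,x_n$, one builds
\emph{coalescing Brownian motions} $W_1,\dots,W_n$ in turn: $W_1=B_1$,
and $W_k$ follows $B_k$ until it meets one of $W_1,\dots,W_{k-1}$, after
which it follows the path it has met. Note that at every instant $W_k$
coincides with one of $B_1,\dots,B_k$.

Maps $\T\to\T$ act on $\T^n$ coordinatewise. As in
\cite[Sect.~7.1]{Ts1}, the Brownian web (Arratia's flow \cite{Ar}) is a
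family $(\xi_{s,t})_{s\le t}$ of random maps $\T\to\T$, with $\xi_{t,t}$
the identity, having the following properties.
\begin{itemize}
\item[(a)] $\xi_{r,t}=\xi_{s,t}\circ\xi_{r,s}$ a.s.\ for $r<s<t$, and
 the maps $\xi_{t_0,t_1},\dots,\xi_{t_{m-1},t_m}$ are independent for
 $t_0<\dots<t_m$.
\item[(b)] For $s<t$ the map $\xi_{s,t}$ is a left-continuous step
 function.
\item[(c)] For $s<t$ and $x\in\T^n$, the vector $\xi_{s,t}(x)$ is
 distributed as the position, at time $t-s$, of coalescing Brownian
 motions started at $x$.
\end{itemize}
By (b), the map $\xi_{s,t}$ is determined by its values at rational
points, and $\xi_{s,t}(x)$ is jointly measurable in $x$ and $\omega$.

For $-\infty\le s<t\le\infty$ let $\F_{s,t}$ be the \sif\ generated by
all $\xi_{p,q}$ with $s\le p\le q\le t$, and let
$\F=\F_{-\infty,\infty}$; all \sif s are treated $\bmod\,0$. By (a),
non-overlapping intervals carry independent \sif s, and
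$\F_{r,t}=\F_{r,s}\vee\F_{s,t}$. These \sif s, together with time
shifts, form the \emph{noise of coalescence}.

\subsection{First chaos}
\label{sec:1.2}

For $Z\in L_2(\F)$ we write $Z_{s,t}=\cE Z{\F_{s,t}}$.

\begin{definition}
(See \cite[Sects.~6.1, 6.4]{Ts1}.) The \emph{first chaos} consists of
all $Z\in L_2(\F)$ such that $Z=Z_{-\infty,s}+Z_{s,\infty}$ for every
$s\in\R$. The noise is \emph{black} if the first chaos is $\{0\}$.
\end{definition}

Let $Z$ belong to the first chaos. Taking expectations we see that
$\Ex Z=0$. Conditioning on $\F_{r,s}\vee\F_{s,t}$ and using independence
we see that $Z_{r,t}=Z_{r,s}+Z_{s,t}$ for $r<s<t$. Hence, for
$t_0<\dots<t_m$,
\begin{equation}\label{add}
Z_{t_0,t_m}=\sum_{k=1}^m Z_{t_{k-1},t_k}\,,
\end{equation}
the summands being independent and of zero mean, therefore orthogonal.

\section{Why the Noise Is Black}
\label{sec:2}

\subsection{Distant particles}
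\label{sec:2.1}

Let $\de>0$. For $y,z\in\T^n$ we write $y\sim z$ if $\dist(y_i,z_j)<\de$
for at least one pair $i,j$. This relation is symmetric.

\begin{lemma}\label{far}
Let $u:\T^n\to[0,1]$ be a Borel function, $t-s=\eps>0$, and
$y\not\sim z$. Then
\[
\Cov\bigl(u(\xi_{s,t}(y)),\,u(\xi_{s,t}(z))\bigr)
\le 4n\exp\Bigl(-\frac{\de^2}{8\eps}\Bigr)\,.
\]
\end{lemma}

\begin{proof}
Start $2n$ independent Brownian motions at $(y,z)$ and make them
coalesce as in \ref{sec:1.1}. Let $Y$ be the position of the first $n$
paths at time $\eps$, and $Y'$ that of the last $n$. Also, make the last
$n$ Brownian motions coalesce among themselves only, and let $Y''$ be
the resulting position at time $\eps$. Then $Y''$ is independent of $Y$,
and by (c) the covariance equals
\[
\Ex u(Y)u(Y')-\Ex u(Y)u(Y'')\le\Prob(Y'\ne Y'')\,.
\]
If each of the $2n$ Brownian motions stays at distance less than $\de/2$
from its starting point up to time $\eps$, then the two groups do not
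meet, and $Y'=Y''$. Each motion fails to do so with probability at most
$2\exp(-\de^2/(8\eps))$.
\end{proof}

\subsection{Averaging and telescoping}
\label{sec:2.2}

\begin{lemma}\label{key}
Let $X$ be a random point of $\T^n$, independent of $\F$, each
coordinate of which has a density bounded by $K$. Let $a<b$, let
$f:\T^n\to[0,1]$ be a Borel function, and $F=f(\xi_{a,b}(X))$. Divide
$[a,b]$ by points $a=t_0<\dots<t_N=b$ into $N$ intervals of length
$\eps=(b-a)/N$. Then, for every $\de>0$,
\begin{equation}\label{bound}
\sum_{k=1}^N\Var\cE F{\F_{t_{k-1},t_k}}
\le 2n^2K\de+4nN\exp\Bigl(-\frac{\de^2}{8\eps}\Bigr)\,.
\end{equation}
Consequently, the sum tends to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $t\in[a,b]$ let $\nu_t$ be the distribution of $\xi_{a,t}(X)$, and
\[
u_t(y)=\Ex f(\xi_{t,b}(y))\in[0,1]\,,\qquad
v(t)=\int u_t^2\,\D\nu_t\in[0,1]\,.
\]
The one-dimensional marginals of $\nu_t$ are those of $X$ convolved with
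the heat kernel, so their densities are still bounded by $K$. Thus,
\begin{equation}\label{rare}
\nu_t\{z:z\sim y\}\le 2n^2K\de\quad\text{for all }y\in\T^n\,.
\end{equation}

Consider one interval $[s,t]=[t_{k-1},t_k]$, and put
$G_y=u_t(\xi_{s,t}(y))$. By (a) we have $\Ex G_y=u_s(y)$ and
$\int\Ex G_y^2\,\nu_s(\D y)=v(t)$, whence
\begin{equation}\label{known}
\int\Var G_y\;\nu_s(\D y)=v(t)-v(s)\,.
\end{equation}
Further, $\xi_{a,s}(X)$, $\F_{s,t}$ and $\xi_{t,b}$ are independent.
Integrating out the first and the third gives
$\cE F{\F_{s,t}}=\int G_y\,\nu_s(\D y)$, whence
\begin{equation}\label{unknown}
\Var\cE F{\F_{s,t}}=\iint\Cov(G_y,G_z)\,\nu_s(\D y)\,\nu_s(\D z)\,.
\end{equation}
For $y\not\sim z$ we use Lemma \ref{far}. For $y\sim z$ we use only the
inequality $\Cov(G_y,G_z)\le\frac12(\Var G_y+\Var G_z)$. By symmetry,
\eqref{rare} and \eqref{known},
\begin{align*}
\Var\cE F{\F_{s,t}}
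&\le\int\Var G_y\cdot\nu_s\{z:z\sim y\}\,\nu_s(\D y)
 +4n\exp\Bigl(-\frac{\de^2}{8\eps}\Bigr)\\
&\le 2n^2K\de\,\bigl(v(t)-v(s)\bigr)
 +4n\exp\Bigl(-\frac{\de^2}{8\eps}\Bigr)\,.
\end{align*}
The increments of $v$ over the $N$ intervals add up to $v(b)-v(a)\le1$,
which gives \eqref{bound}. Finally, let $N\to\infty$ and then $\de\to0$.
\end{proof}

\subsection{The conclusion}
\label{sec:2.3}

\begin{theorem}[Tsirelson]\label{main}
The first chaos of the noise of coalescence is $\{0\}$; that is, the
noise is black.
\end{theorem}

\begin{proof}
Let $Z$ belong to the first chaos.

\emph{One interval.} Let $F$ and $t_k$ be as in Lemma \ref{key}. By
\eqref{add} and the Cauchy--Schwarz inequality,
\begin{align*}
|\Ex Z_{a,b}F|
&=\Bigl|\sum_{k=1}^N
 \Cov\bigl(Z_{t_{k-1},t_k},\,\cE F{\F_{t_{k-1},t_k}}\bigr)\Bigr|\\
&\le\|Z_{a,b}\|\,
 \Bigl(\sum_{k=1}^N\Var\cE F{\F_{t_{k-1},t_k}}\Bigr)^{1/2}\,.
\end{align*}
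Letting $N\to\infty$ we get $\Ex Z_{a,b}F=0$. Given $x\in\T^n$ and
$h\in(0,1)$, we apply this to $X=(x_1-hU,\dots,x_n-hU)$, where $U$ is an
additional random variable, uniform on $(0,1)$ and independent of $\F$;
here $K=1/h$. By (b), almost surely $\xi_{a,b}(X)=\xi_{a,b}(x)$ for all
$h$ small enough. Dominated convergence gives
\begin{equation}\label{one}
\Ex Z_{a,b}\,f(\xi_{a,b}(x))=0
\end{equation}
for all $a<b$, all $n$, all $x\in\T^n$ and all Borel $f:\T^n\to[0,1]$.

\emph{Several intervals.} Let $L=\{t_0<\dots<t_m\}$ be any finite set,
and for each $k$ let $F_k=f_k(\xi_{t_{k-1},t_k}(x^{(k)}))$ be a random
variable of the kind appearing in \eqref{one}. By \eqref{add},
independence and \eqref{one},
\[
\Ex ZF_1\cdots F_m=\Ex Z_{t_0,t_m}F_1\cdots F_m
=\sum_{k=1}^m\bigl(\Ex Z_{t_{k-1},t_k}F_k\bigr)\prod_{l\ne k}\Ex F_l=0\,.
\]
For a given $L$, such products $F_1\cdots F_m$ are closed under
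multiplication and generate the \sif\
$\G_L=\sigma(\xi_{t_0,t_1},\dots,\xi_{t_{m-1},t_m})$. By the monotone
class theorem, $Z$ is orthogonal to $L_2(\G_L)$. By (a), the \sif s
$\G_L$ increase with $L$ and together generate $\F$, so the union of the
spaces $L_2(\G_L)$ is dense in $L_2(\F)$. Thus $Z=0$.
\end{proof}

\section{Remarks}
\label{sec:3}

\subsection{Relation to earlier proofs}
\label{sec:3.1}

The outer frame is Tsirelson's \cite[Sect.~7.2]{Ts1}: reduce the claim
to a sum of variances of conditional expectations, and pass from one
interval to several by a product formula. (We replaced his limit theorem
for the projection onto the first chaos by the Cauchy--Schwarz
inequality.) The same criterion underlies the recent results on the
directed landscape \cite{HP} and the stochastic heat flow \cite{GT}.
Tsirelson's estimate of the variances \cite[Sect.~7.3]{Ts1} returns to
the lattice, cuts a time strip into cells, modifies the cells to make
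them local, counts critical points of the step functions, and applies a
correlation inequality. None of these steps appears above.

The closest proof is that of Le Jan and Raimond \cite{LR1,LR2}, written
in \cite{LR1} for sticky flows. From it we take the spread-out initial
point, the double integral \eqref{unknown}, and the comparison of $2n$
particles with two independent groups of $n$. They bound \eqref{unknown}
by $O(\eps^{3/2})$ on each interval. To this end they take $f$
Lipschitz, control the Lipschitz constant of $u_t$ under the $n$-point
semigroup, apply the strong Markov property when the two groups first
meet, use a cancellation of first order terms to get $O(\eps)$ after the
meeting, and show that the meeting has probability $O(\sqrt\eps)$. Here
the identity \eqref{known} takes the place of all that. We need no
regularity of $u_t$, and we never ask what happens after two groups
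meet.

The principle behind Lemma \ref{key} is familiar in discrete time. If a
function of random signs can be computed by an algorithm that is
unlikely to read any given sign, then the linear part of the function is
small; this is the lowest level of the revealment inequality of Schramm
and Steif \cite{SS}. Following $n$ particles is akin to such an
algorithm, and \eqref{rare} plays the role of the revealment bound.
Their inequality itself is not used.

\subsection{By-products}
\label{sec:3.2}

\begin{remark}
Taking $\de=4\sqrt{\eps\ln(1/\eps)}$ in \eqref{bound} we see that the
sum of variances is $O\bigl(\sqrt{\eps\ln(1/\eps)}\,\bigr)$ as
$\eps\to0$, uniformly over all Borel $f:\T^n\to[0,1]$. The bound of
\cite{LR1} has no logarithm, but depends on the Lipschitz constant of
$f$.
\end{remark}

\begin{remark}
Compactness of $\T$ plays no role. The proof applies without change to
the Brownian web on the line, step functions being allowed locally
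finitely many jumps.
\end{remark}

\end{document}
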